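# A short proof of Förster's theorem on trapped modes in an elastic plate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Förster proved that locally softening an elastic plate with zero Poisson ratio creates infinitely many embedded eigenvalues, and he found their weak coupling asymptotics and their accumulation rate. We derive all three results from one two-sided operator inequality and an elementary estimate for trigonometric polynomials. The proof is self-contained. It also gives better remainders and needs no symmetry or regularity of the perturbation.

## 1. The theorem

### 1.1 Setting

Let $I=(-\pi/2,\pi/2)$ and $G=\mathbb R^2\times I$, with points $(y,z)$. Let $f:\mathbb R^2\to[0,1]$ be measurable, compactly supported and not zero almost everywhere. For $0\le\alpha<1$ and $u\in H^1(G;\mathbb C^3)$ put
$$
\mathfrak a_\alpha[u]=2\int_G(1-\alpha f(y))\,|\epsilon(u)|^2,\qquad \epsilon(u)=\tfrac12\big(\nabla u+(\nabla u)^T\big).
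$$
This form is closed by Korn's inequality. With $Wu=\sqrt{2f}\,\epsilon(u)$ we have
$$
\mathfrak a_\alpha[u]=\mathfrak a_0[u]-\alpha\|Wu\|^2,\qquad \|Wu\|^2\le \mathfrak a_0[u].
$$

Let $\mathcal H\subset L^2(G;\mathbb C^3)$ consist of the fields for which $u_1,u_2$ are even in $z$ with mean zero over $I$, and $u_3$ is odd in $z$. This subspace reduces $\mathfrak a_\alpha$. Indeed, the form is invariant under reflection in $z=0$. For a symmetric field, the strain of its $z$-average is orthogonal on each vertical segment to the strain of the rest.

Let $A_\alpha$ be the operator of $\mathfrak a_\alpha$ in $\mathcal H$, called $A_\alpha^{(4)}$ in [F], and put $A=A_0$. The fields $(u_1(y),u_2(y),0)$ give the full plate the essential spectrum $[0,\infty)$. So the eigenvalues of $A_\alpha$ are embedded eigenvalues of the plate.

Put $\omega_\theta=(\cos\theta,\sin\theta)$, and write the unitary Fourier transform of $u\in\mathcal H$ in $y$ as
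$$
\hat u(r\omega_\theta,\cdot)=(iv\,\omega_\theta+v^\perp\omega_\theta^\perp,\ w).
$$
Then $\mathfrak a_0$ becomes the direct integral of the forms $\mathfrak b_r[v,w]+\|(v^\perp)'\|^2+r^2\|v^\perp\|^2$, where
$$
\mathfrak b_r[v,w]=\int_I\big(2r^2|v|^2+|v'+rw|^2+2|w'|^2\big)\,dz .
$$
Here $v,v^\perp\in H^1(I)$ are even with mean zero, and $w\in H^1(I)$ is odd. The $v^\perp$ part is at least $4\|v^\perp\|^2$. Let $\zeta(r)$ be the lowest eigenvalue of $\mathfrak b_r$.

**Lemma 1.** *The function $\zeta$ is continuous on $[0,\infty)$ and tends to infinity. It attains its minimum $\Lambda\in(0,2)$ at a single point $\kappa>0$. The second eigenvalue of $\mathfrak b_r$ is always at least $4$. Near $\kappa$, both $\zeta(r)$ and a normalized eigenfunction $(\psi_{r,1},\psi_{r,2})\in H^1$ are analytic in $r$. Moreover, $\zeta''(\kappa)=2q^2$ with $q>0$, and $\psi_{\kappa,2}'\not\equiv0$.*

This description of the unperturbed band is essentially due to Förster and Weidl [FW], and [F] quotes it from there. The appendix gives a short proof.

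In particular, $A\ge\Lambda$. For $r$ near $\kappa$ define
$$
\Psi_{r,\theta}(y,z)=\frac{e^{ir\omega_\theta\cdot y}}{2\pi}\big(i\psi_{r,1}(z)\omega_\theta,\ \psi_{r,2}(z)\big),\qquad
T_rg=\int_0^{2\pi}g(\theta)\,W\Psi_{r,\theta}\,d\theta .
$$
Since $f$ has compact support, $T_r:L^2(0,2\pi)\to L^2(G;\mathbb C^{3\times3})$ is Hilbert–Schmidt and depends smoothly on $r$ in norm. Set
$$
T=T_\kappa,\qquad K=\frac{\kappa}{q\Lambda}\,T^*T .
$$
This is Förster's model operator $XX^*$. His $X$ is $\Lambda^{-1/2}T^*$, and his measure on the circle is $(\kappa/q)\,d\theta$.

For a bounded self-adjoint operator $B$ we write
$$
\lambda_k(B)=\sup_{\dim V=k}\ \min_{\phi\in V,\ \|\phi\|=1}(B\phi,\phi).
$$
If $B\ge0$ is compact, these are its eigenvalues in non-increasing order.

### 1.2 Statement

**Theorem.** *For every $\alpha\in(0,1)$, the spectrum of $A_\alpha$ below $\Lambda$ is an infinite sequence of eigenvalues $0<E_1(\alpha)\le E_2(\alpha)\le\cdots$, counted with multiplicity and tending to $\Lambda$.*

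**(a)** *There is a constant $C$, depending only on $f$, such that for all $k$ and $\alpha$*
$$
\left|\frac{\pi\Lambda\lambda_k(K)}{\sqrt{\Lambda-E_k(\alpha)}}-\frac1\alpha\right|\le C .
$$
*In particular, $E_k(\alpha)=\Lambda-\alpha^2(\pi\Lambda\lambda_k(K))^2(1+O(\alpha))$ as $\alpha\to0$, uniformly in $k$.*

**(b)** *For each $\alpha\in(0,1)$,*
$$
\ln(\Lambda-E_k(\alpha))=-2k\ln k+O(k)\qquad(k\to\infty).
$$
*The number $N(\tau)$ of eigenvalues below $\Lambda-\tau$ satisfies $N(\tau)\sim |\ln\tau|/(2\ln|\ln\tau|)$ as $\tau\downarrow0$.*

**(c)** *Suppose that $f$ is radial, and let $a$ be the outer radius of its essential support. Put*
$$
f_t=\int_0^1f(ar)\,r^{t-3}\,dr,\qquad w_\pm(t)=t^{6\pm2}f_t^2\Big(\frac{a\kappa e}{t}\Big)^{2t}.
$$
*Then $N(\tau)/w_\pm^{-1}(\tau)\to1$ as $\tau\downarrow0$. For each $\varepsilon\in(0,1)$ and all large $k$,*
$$
w_-((1+\varepsilon)k)\le\Lambda-E_k(\alpha)\le w_+((1-\varepsilon)k).
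$$

### 1.3 Previous results and what is new

The theorem contains all the main results of Förster [F]: Theorems 4.1, 6.1 and 6.2, Corollaries 6.3 and 6.4, and Remark 6.5. He obtained the expansion in (a) for fixed $k$ with error $o(\alpha^2)$, and the expansion in (b) with error $o(k\ln k)$. He stated (c) with a limit superior for $w_+$ and a limit inferior for $w_-$. His proof builds on Laptev, Safronov and Weidl [LSW]. I know of no other proof of these asymptotics.

Shorter arguments exist for the related problem of a degenerate symbol perturbed by a potential. Pankrashkin [P] gave an elementary proof that there are infinitely many eigenvalues. Weak coupling asymptotics for a fixed index are proved in [FHNS, HS, CM]. Those arguments do not give the accumulation rate, and they do not treat a perturbation of the same order as the operator. Hänel and Weidl [HW] study the plate with a small crack, by a different method.

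The present proof consists of Sections 2–4. It simplifies [F] in two ways.

1. **One operator inequality replaces the reduction machinery.** We use the ordinary Birman–Schwinger operator, without requiring compactness. After its pole is subtracted, it lies between $-R$ and $1+R$ for one fixed compact operator $R$. This suffices because $1/\alpha>1$. It replaces the separate existence proof, the modified Birman–Schwinger principle, the classes $\Sigma_\pi$ and $\mathcal S^\pi$, the slow variation lemma and the two remainder lemmas of [F].

2. **The eigenvalues of $K$ are never computed.** Taylor's formula bounds them from above, and Jensen's inequality bounds them from below. This replaces the explicit eigenfunctions, the multiple series and the combinatorial estimates in Section 8 and the appendix of [F].

The second point also closes a gap. In [F, Remark 6.5], a general $f$ is bounded from below by a nontrivial translated radial function. No such function exists if $f$ is the indicator of $\mathcal C\times\mathcal C$, where $\mathcal C$ is a Cantor set of positive measure. Our proof covers this case.

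Several ideas are borrowed. Isolating the pole of the Birman–Schwinger operator goes back to Simon [S], and for degenerate symbols to [LSW, FHNS, HS]. Sandwich arguments are familiar from magnetic problems [RW]. Inequality (4) below is a weak form of the Remez and Turán–Nazarov inequalities [N], and we include its proof.

We use without proof only textbook facts: Korn's inequality, the elliptic regularity $\operatorname{dom}A\subset H^2(G)$, Rellich's theorem, the min–max principle with Weyl's inequalities, and analytic perturbation theory.

## 2. The operator inequality

For $s>0$ define the bounded operators
$$
S_s=W(A-\Lambda+s^2)^{-1/2},\qquad B_s=S_sS_s^*,\qquad L=\frac{\pi\kappa}{q}\,TT^* .
$$
The operator $B_s$ is norm continuous in $s$, and $\lambda_k(L)=\pi\Lambda\lambda_k(K)$.

**Lemma 2.** *There is a compact operator $R\ge0$ such that*
$$
-R\ \le\ B_s-\frac Ls\ \le\ 1+R\qquad\text{for all }s>0. \tag{1}
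$$

*Proof.* By Lemma 1, $t=\operatorname{sgn}(r-\kappa)\sqrt{\zeta(r)-\Lambda}$ is a smooth coordinate near $\kappa$, with $dr/dt=1/q$ at $t=0$. Fix a small $\delta>0$, and let $U$ be the interval around $\kappa$ corresponding to $|t|\le\delta$. By Plancherel's theorem,
$$
Fg=\int_U\int_0^{2\pi}g(r,\theta)\,\Psi_{r,\theta}\,d\theta\,r\,dr
$$
defines an isometry from $L^2(U\times(0,2\pi),r\,dr\,d\theta)$ into $\mathcal H$, and $AF=F\zeta$. The projection $P=FF^*$ commutes with $A$. By Lemma 1, $A\ge\Lambda+\gamma$ on $\ker P$ for some $\gamma>0$. We split $B_s$ accordingly.

*Away from the minimum.* For $x\ge\Lambda+\gamma$ we have
$$
0\le\frac{x}{x-\Lambda+s^2}\le1+\frac Cx ,
$$
with $C$ independent of $s$. Since $Z=WA^{-1/2}$ is a contraction,
$$
0\le S_s(1-P)S_s^*=Z\,\frac{A(1-P)}{A-\Lambda+s^2}\,Z^*\le1+R_1, \tag{2}
$$
where $R_1=C\,(WA^{-1})(WA^{-1})^*$. The operator $A^{-1}$ maps boundedly into $H^2(G)$, and $W$ is of first order with bounded, compactly supported coefficients. So $R_1$ is compact by Rellich's theorem.

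*Near the minimum.* We have $S_sFg=\int_U(\zeta(r)-\Lambda+s^2)^{-1/2}\,T_rg(r,\cdot)\,r\,dr$. Therefore
$$
S_sPS_s^*=\int_U\frac{T_rT_r^*}{\zeta(r)-\Lambda+s^2}\,r\,dr=\int_{\mathbb R}\frac{M(t)}{t^2+s^2}\,dt,
$$
where $M(t)=r\frac{dr}{dt}T_rT_r^*$ for $|t|\le\delta$ and $M(t)=0$ otherwise. Note that $\pi M(0)=L$ and $\int_{\mathbb R}(t^2+s^2)^{-1}dt=\pi/s$. With $\Delta(t)=M(t)+M(-t)-2M(0)$ we get
$$
\pm\Big(S_sPS_s^*-\frac Ls\Big)=\pm\int_0^\infty\frac{\Delta(t)}{t^2+s^2}\,dt\ \le\ \int_0^\infty\frac{|\Delta(t)|}{t^2}\,dt=:R_2 . \tag{3}
$$
Here $|\Delta(t)|$ is the operator absolute value. It is compact, and as a function of $t$ it is bounded and piecewise norm continuous. It is $O(t^2)$ at zero because $M$ is smooth there. So the last integral converges in norm, and $R_2$ is compact.

Adding (2) and (3) gives (1) with $R=R_1+R_2$. ∎

## 3. The eigenvalues of $K$

**Lemma 3.** *All $\lambda_k(K)$ are positive, and $\ln\lambda_k(K)=-k\ln k+O(k)$.*

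*Proof.* By monotonicity in $k$, it suffices to find $c,C>0$ such that for all $n\ge1$
$$
\lambda_{2n+4}(T^*T)\le(C/n)^{2n},\qquad \lambda_{2n+1}(T^*T)\ge(c/n)^{2n}.
$$

*Upper bound.* The kernel of $T$ has the form $\sqrt{f(y)}\,e^{i\kappa\omega_\theta\cdot y}\,\Phi(\theta,z)$. Here $\Phi$ is a trigonometric polynomial of degree at most $2$ in $\theta$, with coefficients in $L^2(I;\mathbb C^{3\times3})$.

Replace the exponential by its Taylor polynomial of degree $n-1$. The new kernel has degree at most $n+1$ in $\theta$, so it defines an operator of rank at most $2n+3$. The error in the exponential is at most $(\kappa|y|)^n/n!$, and $f$ has compact support. Hence the error in operator norm is at most $(C/n)^n$, which proves the upper bound.

*An inequality on the circle.* Let $d\sigma=d\varphi/2\pi$, and let $0\le\chi\le1$ satisfy $\int\chi\,d\sigma\ge\eta>0$. We claim that every trigonometric polynomial $p$ of degree at most $n$ satisfies
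$$
\int\chi|p|^2\,d\sigma\ \ge\ \eta\,16^{-n/\eta}\int|p|^2\,d\sigma . \tag{4}
$$
After multiplying $p\ne0$ by a constant, we can write
$$
|p(\varphi)|=\prod_j\frac{|e^{i\varphi}-z_j|}{1+|z_j|}
$$
with at most $2n$ factors. Each factor is at most $1$, and its logarithm has mean $\ln\frac{\max(1,|z_j|)}{1+|z_j|}\ge-\ln2$. Thus $|p|\le1$ and
$$
\int\chi\ln|p|^2\,d\sigma\ge\int\ln|p|^2\,d\sigma\ge-n\ln16 .
$$
Jensen's inequality for the probability measure proportional to $\chi\,d\sigma$ now gives $\int\chi|p|^2d\sigma\ge\eta\,16^{-n/\eta}$. Since $|p|\le1$, this proves (4).

*Lower bound.* Translating $f$ by $y_0$ conjugates $K$ by the unitary multiplier $e^{i\kappa\omega_\theta\cdot y_0}$. So we may assume that $f$ is not almost everywhere zero on $\{|y|<1/\kappa\}$. By Fubini's theorem there is $\eta>0$ such that
$$
\Sigma=\Big\{\rho\in[\eta,1/\kappa]:\ \int f(\rho\omega_\varphi)\,d\sigma(\varphi)\ge\eta\Big\}
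$$
has positive measure.

Let $g=\sum_{|j|\le n}g_je^{ij\theta}$. The $(3,3)$ entry of $Tg$ is $\sqrt{2f(y)}\,\psi'_{\kappa,2}(z)\,h(y)$, where by Bessel's integral
$$
h(\rho\omega_\varphi)=\int g(\theta)\,e^{i\kappa\rho\cos(\theta-\varphi)}\,d\sigma(\theta)
=\sum_{|j|\le n}i^{|j|}J_{|j|}(\kappa\rho)\,g_je^{ij\varphi}.
$$
For $0<x\le1$ and $0\le j\le n$, the alternating power series of $J_j$ gives
$$
J_j(x)\ge\frac34\,\frac{(x/2)^j}{j!}\ge\frac34\Big(\frac{x}{2n}\Big)^n .
$$
Apply (4) and Parseval's identity on each circle of radius $\rho\in\Sigma$. This yields
$$
\int_{\mathbb R^2}f|h|^2\,dy\ \ge\ \Big(2\pi\int_\Sigma\rho\,d\rho\Big)\,\eta\,16^{-n/\eta}\cdot\frac9{16}\Big(\frac{\kappa\eta}{2n}\Big)^{2n}\sum_j|g_j|^2 .
$$
Since $\psi_{\kappa,2}'\not\equiv0$, we obtain $\|Tg\|^2\ge(c/n)^{2n}\|g\|^2$ on a space of dimension $2n+1$. ∎

## 4. Proof of the theorem

Put $\mu_k=\lambda_k(L)=\pi\Lambda\lambda_k(K)$, which is positive by Lemma 3. For the moment, let $E_k=E_k(\alpha)$ denote the $k$-th min–max value of $A_\alpha$.

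The substitution $u=(A-\Lambda+s^2)^{-1/2}\phi$ maps $\mathcal H$ bijectively onto the form domain, and
$$
\mathfrak a_\alpha[u]-(\Lambda-s^2)\|u\|^2=\|\phi\|^2-\alpha\|S_s\phi\|^2 .
$$
Also $\lambda_k(S_s^*S_s)=\lambda_k(B_s)$ by polar decomposition. This gives the Birman–Schwinger principle
$$
E_k<\Lambda-s^2\iff\lambda_k(B_s)>1/\alpha . \tag{5}
$$

By (1), $\lambda_k(B_s)\ge\mu_k/s-\|R\|$, which tends to infinity as $s\downarrow0$. Hence $E_k<\Lambda$ for every $k$. Put $s_k=\sqrt{\Lambda-E_k}$. By (5) and continuity in $s$, we have $\lambda_k(B_{s_k})=1/\alpha$.

Now use the left half of (1) at $s=s_k$ and the right half at $s=s_{k+m}$. Weyl's inequality gives
$$
\boxed{\ \frac{\mu_k}{s_k}-\|R\|\ \le\ \frac1\alpha\ \le\ \frac{\mu_k}{s_{k+m}}+1+\lambda_{m+1}(R)\ }\qquad(k\ge1,\ m\ge0). \tag{6}
$$

**Part (a).** Take $m=0$ in (6). This is the claim, with $C=1+\|R\|$.

**Part (b) and existence.** Since $R$ is compact and $\alpha<1$, we can fix $m$ with $\lambda_{m+1}(R)\le\frac12(\alpha^{-1}-1)$. Then (6) gives
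$$
s_k\ge\frac{\alpha}{1+\alpha\|R\|}\,\mu_k,\qquad s_{k+m}\le\frac{2\alpha}{1-\alpha}\,\mu_k .
$$
By Lemma 3, $\ln(\Lambda-E_k)=2\ln s_k=-2k\ln k+O(k)$.

In particular, $E_k<\Lambda=\lim_jE_j$ for all $k$. By the min–max principle, $\Lambda$ is the bottom of the essential spectrum and the $E_k$ are exactly the eigenvalues below it. They are positive because $A_\alpha\ge(1-\alpha)\Lambda$.

For $N=N(\tau)$ we have $s_{N+1}^2\le\tau<s_N^2$, so $2N\ln N\sim|\ln\tau|$. Taking logarithms gives $\ln N\sim\ln|\ln\tau|$. Hence $N\sim|\ln\tau|/(2\ln|\ln\tau|)$.

**Part (c).** For $t\ge3$,
$$
2^{3-t}\int_{1/2}^1f(ar)\,dr\le f_t\le1,
$$
and the integral is positive by the definition of $a$. Therefore
$$
\ln w_\pm(t)=-2t\ln t+O(t). \tag{7}
$$
Since $f_t$ decreases in $t$, the continuous functions $w_\pm$ are eventually strictly decreasing. By (7), $t=w_\pm^{-1}(\tau)$ satisfies $2t\ln t\sim|\ln\tau|$. This is the relation just found for $N(\tau)$, so $w_\pm^{-1}(\tau)\sim N(\tau)$.

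Finally, (7) gives $\ln w_\pm((1\mp\varepsilon)k)\sim-2(1\mp\varepsilon)k\ln k$. Comparing with (b) proves the two inequalities. ∎

## Appendix. Proof of Lemma 1

The method is to compare the free plate with the plate whose faces cannot move vertically. This comparison is classical in plate theory and goes back to Mindlin.

**Step 1: general facts.** The forms $\mathfrak b_r$ are polynomial in $r$ and closed on a common domain, which is compactly embedded in $L^2$. By analytic perturbation theory [K, Ch. VII, §4], $\zeta$ is continuous. Wherever $\zeta(r)$ is simple, it is analytic, and its normalized eigenfunction can be chosen analytic in $H^1$. Korn's inequality gives $\zeta(r)\ge cr^2-1$.

We have $\|v'\|^2\ge4\|v\|^2$ and $\|w'\|^2\ge\|w\|^2$, so $\zeta(0)\ge2$. For $0<r<1$ take $v=r(\cos z-2/\pi)$ and $w=\sin z$. Then
$$
\mathfrak b_r[v,w]-2(\|v\|^2+\|w\|^2)=2(r^2-1)\|v\|^2<0 .
$$
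So the minimum $\Lambda$ is attained, is less than $2$, and is not attained at $r=0$. It is positive because $\mathfrak b_r[v,w]=0$ forces $w=0$ and then $v=0$.

**Step 2: a secular function.** Let $m$ run over $2,4,6,\dots$, and write
$$
v=\sum_m v_m\cos m(z-\tfrac\pi2),\qquad w=\sum_m w_m\sin m(z-\tfrac\pi2),\qquad \beta=\tfrac4\pi\,w(\tfrac\pi2).
$$
Integration by parts gives $w'=\beta/2+\sum_m(mw_m+\beta)\cos m(z-\frac\pi2)$. By Parseval's identity,
$$
\tfrac2\pi\,\mathfrak b_r[v,w]=|\beta|^2+\sum_m\Big(2r^2|v_m|^2+|rw_m-mv_m|^2+2|mw_m+\beta|^2\Big).
$$
For $\beta=0$, the $m$-th term is the quadratic form of
$$
H_m=\begin{pmatrix}m^2+2r^2&-rm\\-rm&2m^2+r^2\end{pmatrix},
$$
whose eigenvalues are $m^2+r^2$ and $2(m^2+r^2)$. Thus $\mathfrak b_r\ge4$ on the hyperplane $\beta=0$, and the second eigenvalue is at least $4$. Whenever $\zeta(r)<4$, the ground state is therefore simple and has $\beta\ne0$. Its odd component $w$ is then nonconstant.

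For $0<\lambda<4$ and $\rho=r^2$, minimize $\frac2\pi\big(\mathfrak b_r[v,w]-\lambda\|v\|^2-\lambda\|w\|^2\big)$ subject to $\beta=1$. Completing the square in each term gives
$$
(v_m,w_m)^T=-2m(H_m-\lambda)^{-1}(0,1)^T .
$$
Here $v_m=O(m^{-2})$ and $w_m=-1/m+O(m^{-3})$. The function $z/2$ has coefficients $-1/m$ and $\beta=1$. So these coefficients do define an $H^1$ pair with $\beta=1$. The minimum is
$$
D(\rho,\lambda)=1+\sum_md_m,\qquad d_m=2-\frac{4m^2(m^2+2\rho-\lambda)}{(m^2+\rho-\lambda)(2m^2+2\rho-\lambda)} .
$$
The terms are $O(m^{-2})$, locally uniformly for complex $(\rho,\lambda)$ near this range. So $D$ is analytic and may be differentiated termwise.

The form $\mathfrak b_r-\lambda$ is positive definite on $\beta=0$, and every other vector is a multiple of one with $\beta=1$. Hence
$$
\operatorname{sgn}D(r^2,\lambda)=\operatorname{sgn}(\zeta(r)-\lambda). \tag{8}
$$

**Step 3: uniqueness and nondegeneracy.** By (8), $D(\cdot,\Lambda)\ge0$, and its zeros are the squares of the minimizers of $\zeta$. These zeros are positive, so they are critical points.

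Take $\lambda=\Lambda$, and put $p=m^2-\Lambda>2$ and $x=p+\rho$. Then
$$
d_m=2+\frac{4m^2}{\Lambda}\Big(\frac px-\frac{p+\Lambda}{x+\Lambda/2}\Big).
$$
Consequently
$$
\partial_\rho d_m>0\iff\Big(1+\frac\Lambda{2x}\Big)^2<1+\frac\Lambda p,
\qquad
\partial_\rho^2d_m>0\iff\Big(1+\frac\Lambda{2x}\Big)^3>1+\frac\Lambda p .
$$
The first condition holds for $\rho\ge1$, because
$$
\Big(1+\frac\Lambda{2x}\Big)^2\le1+\frac\Lambda x+\frac\Lambda{x^2}<1+\frac{\Lambda}{x-1}\le1+\frac\Lambda p .
$$
The second holds for $0\le\rho\le1$, because then $x\le3p/2$ and
$$
\Big(1+\frac\Lambda{2x}\Big)^3>1+\frac{3\Lambda}{2x}\ge1+\frac\Lambda p .
$$
So $\partial_\rho D(\cdot,\Lambda)$ is strictly increasing on $[0,1]$ and positive on $[1,\infty)$, and it has at most one zero. The minimizer $\kappa$ is therefore unique and lies in $(0,1)$, and $\partial_\rho^2D(\kappa^2,\Lambda)>0$.

Finally, differentiate the identity $D(r^2,\zeta(r))=0$ twice at $r=\kappa$, where $\zeta'=0$ and $\partial_\rho D=0$. This gives
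$$
4\kappa^2\,\partial_\rho^2D+\zeta''(\kappa)\,\partial_\lambda D=0 .
$$
Hence $\zeta''(\kappa)\ne0$. Since $\kappa$ is a minimizer, $\zeta''(\kappa)>0$. ∎
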